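# The Probabilistic Approximate Optimization Algorithm Reaches the Parisi Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Probabilistic Approximate Optimization Algorithm (PAOA) attains the ground-state energy per spin of the Sherrington–Kirkpatrick (SK) model. For every $\varepsilon>0$, a circuit of $\exp[\mathrm{poly}(1/\varepsilon)]$ heat-bath sweeps comes within $\varepsilon$ of the Parisi value, with probability tending to one as the number of spins grows. The circuit has no hidden spins, biases or self-couplings. It only multiplies the bonds of the problem by numbers fixed before the instance is drawn. If spins may be left idle, even the number of parameters is independent of system size. The proof turns the Onsager reaction of a small fraction of the spins into a memory, and uses it to run message passing with one bit per spin. The SK performance of PAOA was previously known only from finite-size benchmarks. Our result is the classical counterpart of the recent optimality theorem for QAOA, and unlike that theorem it includes a depth bound.

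## I. Introduction

Monte Carlo optimizers and probabilistic computers keep one bit per variable and resample it from its local field. For a dense spin glass, a basic question is how low an energy such dynamics can reach when the number of sweeps does not grow with the system.

Weitz et al. [1] proposed PAOA as a classical analog of the quantum approximate optimization algorithm (QAOA) [2]. Abdelrahman, Chowdhury, Morone and Camsari [3] generalized it to networks of p-bits with global, local or edge-specific schedules. On the SK model with $N=26$ spins and depth $p\le17$, they found that a two-schedule PAOA outperforms QAOA. Their schedules also transferred to $N=500$. Whether PAOA approaches the ground state at size-independent depth was left open.

Competing methods have since set a higher standard. Basso et al. [4] conjectured that QAOA reaches the Parisi value when $N\to\infty$ is taken before $p\to\infty$. A recent preprint proves this, without a bound on the depth [5]. Numerical work follows QAOA to $p=160$ [6] and indicates that a semiclassical version does as well [7]. Classically, incremental approximate message passing (IAMP) [8, 9] reaches the Parisi value under a support condition that is now established [10, 11], and Herman et al. [12] have made its cost polynomial in $1/\varepsilon$. These classical methods keep real numbers at every site. For sweeps of binary spins, exact mean-field equations are known [13], but we know of no schedule previously proved to reach the ground-state energy in a bounded number of sweeps.

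We construct such a schedule by making PAOA simulate IAMP. Simulation of message passing has been used before to analyze semidefinite programs [14]. Here the obstacle is memory. A p-bit does not see its own previous value, and the $N$ available bits must eventually hold the answer. We store data in the response of a few spins, as in bidirectional associative memory [15] and one-bit compressed sensing [16]. We then recompute iterates instead of keeping them, in the manner of Savitch [17]. The main technical point is that this noisy memory survives the very long computation that results.

Section II defines the ansätze and states the results. Section III builds a majority gate from random bonds. Section IV uses it to program message passing, and Section V controls the errors. Section VI removes the need for idle spins, and Section VII compares the outcome with QAOA. Two supporting proofs are in Methods.

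## II. Overview of PAOA with Edge-Specific Schedules

An *SK matrix* of size $N$ is symmetric with zero diagonal, and has independent entries $J_{ij}\sim\mathcal N(0,1/N)$ for $i<j$. The energy of $m\in\{\pm1\}^N$ is

$$E(m)=-\tfrac12\,m^{\mathsf T}Jm. \tag{1}$$

Its minimum per spin converges to $-P_*$, where $P_*\approx0.763$ is the Parisi value [18].

In layer $k$, a p-bit is updated by

$$m_i\leftarrow\operatorname{sgn}(\tanh I_i-\xi),\qquad I_i=\sum_j\beta^{(k)}_{ij}J_{ij}m_j. \tag{2}$$

Here $\xi$ is uniform on $[-1,1]$ and drawn afresh for each update. The initial spins are uniformly random. The multipliers $\beta^{(k)}_{ij}=\beta^{(k)}_{ji}$ are finite real numbers. As in Ref. [3], they may be negative.

### Two instance-independent ansätze

Parameters fitted to one instance could simply encode its ground state. We therefore require the multipliers to be independent of $J$.

- An **edge-specific schedule** of depth $p$ consists of $p$ symmetric matrices $\beta^{(k)}$. Each layer updates every spin once, in the order $1,\dots,N$. This is a restriction of the fully parameterized ansatz of Ref. [3].
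- A **block schedule** of length $T$ divides the spins into blocks containing fixed fractions of the system. Each step updates one *target* block while all other spins idle. One multiplier is assigned to the bonds between the target and each of some other blocks, called *sources*. All remaining multipliers vanish, so the order of updates within the target is irrelevant.

Throughout, $C$ and $c$ denote positive absolute constants. "With high probability" (whp) means with probability tending to one as $N\to\infty$, with all other parameters fixed.

**Theorem 1.** *For every $\varepsilon\in(0,\frac12)$ there is a block schedule, independent of $N$, whose output satisfies*

$$E(m)\le-(P_*-\varepsilon)N\quad\text{whp}. \tag{3}$$

*It has length $T\le\exp(C\varepsilon^{-84})$ and at most three sources per step.*

**Theorem 2.** *For every $\varepsilon\in(0,\frac12)$ there are a depth $p\le\exp(C\varepsilon^{-84})$ and a finite set $\mathcal B\subset\mathbb R$, both independent of $N$, such that (3) is achieved by edge-specific schedules of depth $p$ with entries in $\mathcal B\cup\sqrt N\,\mathcal B$.*

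A multiplier of order $\sqrt N$ gives a coupling of order one. We have not optimized the exponent 84.

Our blocks are unions of $U$ equal *units*, and we assume $N=Un$. For other $N$, leave the last $N\bmod U$ spins uncoupled and restore the SK normalization by rescaling the multipliers by $1+O(1/N)$. This changes the energy by $o(N)$, and both theorems are understood with this rounding convention.

We use two elementary facts repeatedly. First, $\|J\|\le3$ whp, where unmarked norms are Euclidean or operator norms. Second, suppose a block is updated in two runs with inputs $I$ and $I'$ and the same fresh variables $\xi$. Given the past, its spins disagree independently, with probabilities at most $|I_i-I_i'|/2$. By Hoeffding's inequality, whp

$$\#\{\text{disagreements}\}\le\tfrac12\|I-I'\|_1+o(N). \tag{4}$$

### Connection to first-order methods

A *first-order method* [19] with parameters $L,\Lambda\ge1$ consists of functions $f_k:\mathbb R^k\to[-1,1]$, $0\le k\le L$, that are $\Lambda$-Lipschitz in the $\ell_1$ norm. In particular, $f_0$ is a constant. On a matrix $A$ it computes

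$$x^k=Af_{k-1}(x^1,\dots,x^{k-1})\quad(1\le k\le L),\qquad z=f_L(x^1,\dots,x^L), \tag{5}$$

with the functions applied site by site.

**Proposition 1.** *For every $\varepsilon\in(0,\frac12)$ there is a first-order method with $L\le C\varepsilon^{-20}$ and $\log\Lambda\le C\varepsilon^{-24}$ such that, for an SK matrix $A$ of size $N$, whp*

$$\tfrac12z^{\mathsf T}Az\ge(P_*-\varepsilon)N,\qquad \operatorname{dist}(z,\{\pm1\}^N)\le\varepsilon\sqrt N.$$

This is Montanari's algorithm [8] combined with Lopatto's support theorem [10], and we do not claim it as new. Better iteration counts are known for variants [12]. We derive it in Methods because we need the exact form (5) and the bound on $\Lambda$. The construction below works for any first-order method.

## III. Representative Example: A Majority Gate from Random Bonds

Divide the spins into four groups:

- $K$ *data blocks* $D_1,\dots,D_K$, each of $n$ spins;
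- a *reference block* $D_0$ of $n$ spins, which is never a target;
- $Q$ *registers*, each of $\rho n$ spins;
- a *pool* of $(3\rho+3)n$ spins, unused until Section VI.

Thus $U=K+(Q+3)\rho+4$. We write $m_a$ for the spins of $D_a$ and call an element of $\{\pm1\}^n$ a *word*. The restriction of $\sqrt{U/K}\,J$ to the data spins is an SK matrix of size $Kn$. Call it $A$, with blocks $A_{ab}$.

### Storing and reading a word

Fix a data block and a register. The bonds between them equal $G/\sqrt N$, where $G$ is a $\rho n\times n$ standard Gaussian matrix with rows $G_j$. Suppose the block holds the word $w$. Updating the register from it with multiplier $\sqrt U$ gives

$$y_j(w)=\operatorname{sgn}\!\big(\tanh(G_j\cdot w/\sqrt n)-\xi_j\big).$$

The register now exerts a field on the block proportional to

$$\mathcal R(w)=\frac{G^{\mathsf T}y(w)}{\kappa\rho\sqrt n},\qquad \kappa=\mathbb E[g\tanh g],\quad g\sim\mathcal N(0,1). \tag{6}$$

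For fixed $w$, rotational invariance gives $\mathbb E\,\mathcal R(w)=w$. This mean is the Onsager reaction, and it returns to each data spin its own earlier value. Call position $i$ a *fault* of $w$ if $|\mathcal R(w)_i-w_i|>\frac14$.

The words we store will depend on $G$ through earlier faults. A union bound over all words would only give a fault fraction of order $1/\rho$, too large for a program much longer than $\rho$. We use a local bound instead, similar in spirit to those for iterative one-bit recovery [20].

**Lemma 1.** *There are absolute constants $d_*,C_*>0$ with the following property. Let $0<d\le d_*$ and $\rho\ge C_*\log(1/d)$, and let the word $w^*$ be independent of $G$ and $\xi$. Then whp every word within Hamming distance $dn$ of $w^*$ has at most $2d^{5/4}n$ faults.*

The proof is in Methods. Because the exponent exceeds one, new errors are much rarer than existing ones.

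Now suppose three registers were written from the same block, with words $w^1,w^2,w^3$. Choose signs $\sigma_l$ and a gain $H$, and update the block with input $H\sum_l\sigma_l\mathcal R(w^l)$. At a position without faults, this input has magnitude at least $H/4$ and the sign of $\sum_l\sigma_lw^l_i$. The spin therefore takes the majority value, except for a *thermal error* of probability at most $e^{-H/2}\le1/H$.

### Constants without biases

For each data spin let $\tau_i=\operatorname{sgn}\sum_{j\in D_0}J_{ij}m_j$, and let $\tau_i=1$ for all other spins. Change variables by $m_i\to\tau_im_i$ and $J_{ij}\to\tau_i\tau_jJ_{ij}$, and multiply the noise variables at site $i$ by $\tau_i$. Equations (1) and (2) are unchanged.

The signs $\tau$ depend only on the spins of $D_0$ and the bonds touching $D_0$. All other bonds, initial spins and noise variables therefore keep their joint law. We use this gauge from now on.

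The field from $D_0$ on data spin $i$ is then $|g_i|/\sqrt U$, with independent standard Gaussians $g_i$. An update with multiplier $H\sqrt U$ sets the spin to $+1$, except for a thermal error of probability at most $\mathbb E\,e^{-2H|g|}\le1/H$.

Table I lists these three operations and a fourth, which probes $A$. Each is one step of a block schedule.

**Table I.** Instructions. A register is read only by the block that last wrote it. Multipliers add if a register is repeated in a Vote.

| Instruction | Target | Sources | Multiplier | Ideal effect |
|---|---|---|---|---|
| Set | $D_a$ | $D_0$ | $H\sqrt U$ | $m_a\leftarrow(1,\dots,1)$ |
| Store | a register | $D_a$ | $\sqrt U$ | the register holds $m_a$ |
| Vote | $D_a$ | three registers | $\sigma_lH\sqrt U/(\kappa\rho)$ | $m_a\leftarrow\mathrm{MAJ}(\sigma_1w^1,\sigma_2w^2,\sigma_3w^3)$ |
| Sample | $D_a$ | $D_b$, $b\ne a$ | $\gamma\sqrt{U/K}$ | update (2) with input $\gamma A_{ab}m_b$ |

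## IV. Message Passing with One Bit per Spin

In this section every instruction has its ideal effect. We call the result the *ideal run*.

Set and Store supply a constant. Vote then provides loading, NOT, AND and OR, in parallel over the $n$ positions of a block. Using disjunctive normal form, any Boolean function of $h$ stored words can be evaluated with $O((h+1)2^h)$ instructions and $O(1)$ scratch registers. Scratch registers are always rewritten before use.

Fix $\varepsilon\in(0,\frac12)$ and a first-order method. For a large absolute constant $C_0$, choose

$$K=\big\lceil(C_0\Lambda L/\varepsilon)^{20L}\big\rceil,\qquad \rho=\lceil\sqrt K\rceil,\qquad \gamma=K^{-4L-4},\qquad S=\gamma^{-4}. \tag{7}$$

For each $1\le\ell\le L$, reserve a set of registers called *frame* $\ell$. At each position it holds $\ell$ binary counters $\nu^1,\dots,\nu^\ell\in[-KS,KS]$. They represent the estimates

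$$\hat x^k=\nu^k/(\gamma S),\qquad \hat\varphi^k=f_k(\hat x^1,\dots,\hat x^k).$$

Frame 0 is empty, and $\hat\varphi^0=f_0$.

**Algorithm 1: first-order method by recomputation**

> **Function** Fields$(\ell,a)$:
> 1. If $\ell=0$, return. Otherwise set frame $\ell$ to zero, writing from $D_a$.
> 2. For each data block $b\ne a$, call Fields$(\ell-1,b)$. Then, for each $1\le k\le\ell$ and $1\le t\le S$:
>    - (i) From frame $\ell-1$, compute on $D_b$ the word with $w_j=+1$ exactly when $t\le S(1+\hat\varphi^{k-1}_j)/2$.
>    - (ii) Sample $D_a$ from $D_b$.
>    - (iii) Add $m_a$ to the counter $\nu^k$ of frame $\ell$.
>
> **Main:** for $a=1,\dots,K$, call Fields$(L,a)$ and set $m_a\leftarrow\operatorname{sgn}\hat z_a$, where $\hat z_a=\hat\varphi^L$ and $\operatorname{sgn}0=1$.

Step 1, and each pass through (i)–(iii), begins by storing the data blocks it will overwrite in two reserved registers. It ends by loading them back. Outputs already written by Main are therefore preserved.

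A counter has $O(L\log K)$ bits, so $Q=O(L^3\log K)$ registers suffice, including a spare counter for additions. Each Boolean function has $O(L^2\log K)$ inputs, and there are $K^{O(L)}$ passes in total. The number $T$ of instructions thus satisfies

$$\log K\le\log T\le CL^2\log K\le CL^3\log(\Lambda L/\varepsilon). \tag{8}$$

We have $K^{1/4}\ge(C_0L/\varepsilon)^{5L}$ and $\log K\le4K^{1/4}$. A large enough $C_0$ therefore gives

$$\frac{U-K}{U}\le\varepsilon^2,\qquad \rho\ge4C_*3^L\log(10T),\qquad (10T)^{-4}\le\min(d_*,\varepsilon^2). \tag{9}$$

The list of instructions depends on neither $N$ nor $J$.

**Proposition 2.** *Let $z$ be the output of (5) on $A$, and let $\hat z=(\hat z_1,\dots,\hat z_K)$ come from the ideal run. Then $\|\hat z-z\|\le\varepsilon\sqrt{Kn}$ whp.*

*Proof.* Whp $\|A\|\le3$ and $\|A_{aa}\|\le3/\sqrt K$ for all $a$. Let $\bar A$ be $A$ with its diagonal blocks set to zero. Write $\varphi^k=f_k(x^1,\dots,x^k)$, and use bars for the iterates of (5) on $\bar A$.

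Put $e_k=\max_{j\le k}\|\varphi^j-\bar\varphi^j\|/\sqrt{Kn}$. Since $\|\bar A\|\le6$ and $\|A-\bar A\|\le3/\sqrt K$,

$$e_0=0,\qquad e_k\le\Lambda L\,(6e_{k-1}+3/\sqrt K).$$

Hence $e_L\le(9\Lambda L)^L/\sqrt K\le\varepsilon/2$.

Next we show by induction on $\ell$ that whp every call Fields$(\ell,a)$ ends with

$$\|\hat\varphi^k-\bar\varphi^k_a\|\le\eta_\ell\sqrt n\quad(k\le\ell),\qquad \eta_0=0,\quad\eta_\ell=K^2(\eta_{\ell-1}+5\sqrt\gamma). \tag{10}$$

Fix a call and an index $1\le k\le\ell$. Let $w^{b,t}$ be the words in (i) and $s^{b,t}$ the samples in (ii). The average $v^b=S^{-1}\sum_tw^{b,t}$ is within $2/S$ of block $b$'s estimate $\hat\varphi^{k-1}$ in every entry. Decompose

$$\hat x^k-\bar x^k_a=\underbrace{\sum_{b\ne a}A_{ab}(v^b-\bar\varphi^{k-1}_b)}_{\lambda^k}+\underbrace{\frac1S\sum_{b\ne a}\sum_{t}\Big(\frac{s^{b,t}}{\gamma}-A_{ab}w^{b,t}\Big)}_{r^k}.$$

By the induction hypothesis, $\|\lambda^k\|\le3K(\eta_{\ell-1}+2/S)\sqrt n$.

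The words $w^{b,t}$ do not depend on the samples taken in step (ii) of this call. Given $A$ and these words, all entries of all the $s^{b,t}$ are therefore independent. Since $|\tanh u-u|\le u^2$ and $\|A_{ab}w\|^2\le9n$, the conditional mean of $r^k$ has $\ell_1$ norm at most $9K\gamma n$. The entries of $r^k$ fluctuate independently, each with variance at most $K/(\gamma^2S)=K\gamma^2$. By Chebyshev's inequality, $\|r^k\|_1\le11K\gamma n$ whp.

Because $f_k$ is Lipschitz and bounded by one, we have entrywise

$$|\hat\varphi^k-\bar\varphi^k_a|\le\Lambda\sum_{j\le k}|\lambda^j|+\min\Big(2,\ \Lambda\sum_{j\le k}|r^j|\Big).$$

Using $\min(2,u)^2\le2u$ and $3\Lambda L\le K$,

$$\frac{\|\hat\varphi^k-\bar\varphi^k_a\|}{\sqrt n}\le3K\Lambda L\,(\eta_{\ell-1}+2/S)+\sqrt{22K\Lambda L\gamma}\le\eta_\ell.$$

The number of calls is independent of $N$, so a union bound proves (10). Finally, $\eta_L\le5LK^{2L}\sqrt\gamma=5L/K^2\le\varepsilon/2$. ∎

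## V. Running the Program on p-Bits

We now execute Algorithm 1 with the multipliers of Table I. We compare this *physical run* with the ideal run, using the same initial spins and the same noise in every Sample. In the physical run, the word held by a register means the actual $m_a$ from which it was written. Set

$$d_L=(10T)^{-4},\qquad d_{\ell-1}=d_\ell^3,\qquad H=2d_0^{-5/4}. \tag{11}$$

**Proposition 3.** *Whp the two runs end with at most $d_Ln$ disagreements in each data block.*

*Proof.* Assign a *level* to each word in the program. Initial words and outputs of Set have level 0. Store preserves the level, Vote takes the largest level of its inputs, and Sample adds one to the level of its source. By induction, words in frame $\ell$ have level at most $\ell$. No word has level above $L$.

The ideal words depend only on $A$, the initial data spins and the noise in Sample instructions. They are thus independent of the register bonds and of the noise in Store instructions. By (9), Lemma 1 applies to every Store and every $d\in\{d_0,\dots,d_L\}$, with $w^*$ the ideal word being stored.

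Since $T$ is independent of $N$, the following hold simultaneously whp:

- all these conclusions of Lemma 1;
- the bound (4) for every Sample, and $\|A\|\le3$;
- at most $2n/H=d_0^{5/4}n$ thermal errors in every Set and Vote, by Hoeffding's inequality.

The rest of the argument is deterministic. An *error* of a word is a position at which the two runs differ. Call it *new* if the word was produced by Set or Sample, or by a Vote none of whose inputs has an error at that position. Tracing backward through Stores and Votes, every error of a level-$\ell$ word is a new error of that word or of an earlier word of level at most $\ell$.

We claim that each word of level $\ell$ has at most $d_\ell n/T$ new errors. Assume this for all earlier instructions. As $d_\ell$ increases with $\ell$, every earlier word of level at most $\ell$ then has at most $d_\ell n$ errors in total. Suppose the next instruction outputs a word of level $\ell$.

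- Store creates no new errors, and Set creates at most $d_0^{5/4}n$.
- A new error of a Vote is a thermal error or a fault of one of its three inputs. There are at most $7d_\ell^{5/4}n$ of these.
- The source of a Sample has at most $d_\ell^3n$ errors. Hence $\|I-I'\|_1\le\sqrt n\cdot3\gamma\cdot2\sqrt{d_\ell^3n}$, and (4) gives at most $4d_\ell^{3/2}n$ errors.

Each bound is at most $d_\ell n/T$, because $d_\ell^{1/4}\le1/(10T)$. This proves the claim, so every word has at most $d_Ln$ errors. ∎

**Proof of Theorem 1.** Apply the construction to the method of Proposition 1. Let $m_D$ be the final data spins of the physical run. Proposition 3 and (9) give $\|m_D-\operatorname{sgn}\hat z\|\le2\varepsilon\sqrt{Kn}$. Since $\operatorname{sgn}\hat z$ is a vertex nearest to $\hat z$, Propositions 1 and 2 give $\|\operatorname{sgn}\hat z-\hat z\|\le2\varepsilon\sqrt{Kn}$. Thus $\|m_D-z\|\le5\varepsilon\sqrt{Kn}$, and

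$$\tfrac12m_D^{\mathsf T}Am_D\ge\tfrac12z^{\mathsf T}Az-\tfrac12\|A\|\,\|m_D-z\|\,\|m_D+z\|\ge(P_*-16\varepsilon)Kn.$$

At most $\varepsilon^2N$ spins lie outside the data blocks. Whatever their values, they change the energy by at most $\|J\|\varepsilon N\le3\varepsilon N$. Therefore

$$-E(m)/N\ge(K/U)^{3/2}(P_*-16\varepsilon)-3\varepsilon\ge P_*-20\varepsilon.$$

Replace $\varepsilon$ by $\varepsilon/20$. Equation (8) and Proposition 1 give $\log T\le C\varepsilon^{-84}$. ∎

## VI. Full Sweeps in a Fixed Order

An edge-specific schedule overwrites every spin in every layer. We now use the pool to protect the spins that a block schedule would leave idle.

Number the spins so that the pool comes first and every unit and block is consecutive. *Column* $i$ consists of the $i$th spin of each unit. A *wire of grade* $t\ge1$ is a bond within a column with multiplier $\sqrt N\,\Omega^t$, where $\Omega\ge4$ is a constant chosen last. All columns are wired alike.

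Call a column *good* if all its bonds satisfy $\Omega^{-1/4}\le\sqrt N|J_{uv}|\le\Omega^{1/4}$. The columns are independent, so whp at most a fraction $CU^2\Omega^{-1/4}$ are bad.

Consider a spin $u$ in a good column whose only active bonds are one wire, or two wires of different grades. Its highest wire $(u,v)$ dominates its input by a margin of at least $\Omega^{3/4}/2$. Except with probability at most $\exp(-\Omega^{3/4})$, the spin then *copies* $v$, meaning that it takes the value $\operatorname{sgn}(J_{uv})m_v$.

**Proof of Theorem 2.** Fix one step of the block schedule of Theorem 1. Call the spins of its target and sources *active*, and the other spins outside the pool *passive*. Each column has at most $3\rho+1$ active spins.

*Holding active spins.* Join each active spin to its own pool spin by a wire of grade 1. The pool spin is updated first and copies the active spin, which then copies it back. The two signs cancel, so the active spin keeps its value throughout the sweep.

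*Circulating passive spins.* Let $v_1<\dots<v_s$ be the passive spins of a column, and let $u<v_0$ be two further pool spins. Arrange them in the ring

$$v_0\to v_1\to\dots\to v_s\to u\to v_0.$$

At the start of each sweep, one site $v_j$ is vacant and the other $s$ sites among $v_0,\dots,v_s$ carry the bits to be preserved. Initially $j=0$. Wire the path along the ring from $v_j$ to $v_{j-1}$, with indices modulo $s+1$, using grades $1,2,3,\dots$ in turn. Every spin on the path except the last then copies its successor.

For all these spins except $v_s$, the successor comes later in the sweep, so its old value is copied. The spin $v_s$ copies $u$, which has already copied the old value of $v_0$. Thus every bit moves back one place in the cyclic order $(v_0,\dots,v_s)$, and the vacancy moves to $v_{j-1}$.

After $s+1$ sweeps, each bit is back at its original site, multiplied by the product of the bond signs around the ring. After $2(s+1)$ sweeps it is restored exactly.

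*Performing the step.* In the first of these $2(s+1)$ sweeps, omit the wires of the target and switch on the block multipliers. No wire joins two active spins, so the two assignments do not conflict. The sources are held, so the target receives the same input as in the block schedule. It is then held for the remaining sweeps.

By symmetry of the couplings, the sources also feel the target. Let $\beta_{\max}$ be the largest absolute multiplier in the block schedule. The extra input on the sources has squared norm at most $C\beta_{\max}^2N$. It therefore exceeds $\Omega^{3/4}/2$ on at most $C\beta_{\max}^2\Omega^{-3/2}N$ spins. The other source spins in good columns retain the margin needed for copying.

*Errors.* Together with Hoeffding's inequality, these bounds show that whp at most a fraction $\omega$ of the columns are bad or ever contain a failed copy. Here $\omega$ is independent of $N$ and tends to zero as $\Omega\to\infty$.

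Run the block schedule alongside, with the same noise for each target update. Suppose that before a step the two configurations differ at no more than $dN$ spins outside the pool. The target inputs then differ by at most $6\beta_{\max}\sqrt{d+\omega}\,N$ in $\ell_1$ norm. By (4), after the step $d$ may be replaced by

$$d+\omega+3\beta_{\max}\sqrt{d+\omega}+o(1).$$

We start at $d=0$, and neither $T$ nor $\beta_{\max}$ depends on $\Omega$. For large $\Omega$, the value after $T$ steps is thus at most $\varepsilon^2$. The pool also has at most $\varepsilon^2N$ spins, so the final energies differ by at most $C\varepsilon N$.

The depth is at most $2UT$, and at most $U$ grades occur. Rescaling $\varepsilon$ completes the proof. ∎

## VII. PAOA versus QAOA on the SK Model

Let $e_p$ be the supremum of $\liminf_{N\to\infty}\mathbb E[-E(m)/N]$ over instance-independent edge-specific schedules of depth at most $p$. Since $|E(m)|/N\le\|J\|/2$ is uniformly integrable, Theorem 2 also holds in expectation. Hence, for $p\ge2$,

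$$P_*-C(\log p)^{-1/84}\le e_p\le P_*. \tag{12}$$

The approximation ratio benchmarked in Ref. [3] therefore tends to one for this ansatz. The order of limits and the independence from the instance are the same as in the QAOA theorem [5], and both circuits use exactly $N$ spins. In this limit QAOA has no advantage in attainable energy. Any QAOA family whose limiting energy per spin lies above $-P_*$ is strictly outperformed by a PAOA circuit of size-independent depth.

This is not a comparison at equal depth or equal parameter count. The proved rate (12) is far slower than the decay $p^{-0.88}$ fitted numerically for QAOA [6]. Our schedules establish what the ansatz can express, and we do not propose them as practical optimizers.

## VIII. Outlook

Heat-bath updates of the $N$ spins of an SK instance can reach its ground-state energy, to any fixed accuracy, in $O(N)$ updates. Rescaling the existing bonds on a fixed timetable is enough. More generally, Propositions 2 and 3 show that p-bits can carry out any Lipschitz first-order method on all but a small fraction of the system, with that fraction serving as memory.

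Two questions remain. The exponential depth comes from recomputation, and we do not know whether depth polynomial in $1/\varepsilon$ is possible with one bit per spin. Our schedules also switch off bonds and use negative multipliers. Whether node-wise temperatures, or the single schedule of simulated annealing, can reach $P_*$ at size-independent depth is not settled here.

## IX. Methods

### Proof of Lemma 1

Condition on $w^*$ and write $e(w)=\mathcal R(w)-w$. Let $k=\lceil d^{5/4}n\rceil$, and let $\mathcal V$ be the set of unit vectors with exactly $k$ nonzero entries, each $\pm1/\sqrt k$. Then

$$\log|\mathcal V|\le k\log(2\mathrm{e}\,n/k)\le Ck\log(1/d).$$

A vector with $k$ entries of magnitude above $\frac18$ has inner product above $\sqrt k/8$ with some $v\in\mathcal V$. It therefore suffices to show that whp

$$v\cdot e(w^*)\le\sqrt k/8,\qquad v\cdot[e(w)-e(w^*)]\le\sqrt k/8 \tag{13}$$

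for all $v\in\mathcal V$ and all $w$ in the Hamming ball. Indeed, $w$ then has at most $2(k-1)\le2d^{5/4}n$ faults.

For fixed $v$ and $w$, each left side of (13) has the form $(\kappa\rho\sqrt n)^{-1}\sum_{j\le\rho n}(Y_j-\mathbb EY_j)$, with independent, identically distributed $Y_j$. A violation means that the sum exceeds $\rho nt$, where $t=\kappa\sqrt{k/n}/8$.

Suppose $V\ge\max(t,\mathbb E[Y^2e^{|Y|}])$. The inequality $e^u\le1+u+\frac12u^2e^{|u|}$ gives $\mathbb Ee^{\lambda(Y-\mathbb EY)}\le e^{\lambda^2V/2}$ for $0\le\lambda\le1$. Taking $\lambda=t/V$, the probability of a violation is at most

$$\exp\!\big(-\rho nt^2/(2V)\big)\le\exp(-c\rho k/V). \tag{14}$$

For the first inequality in (13), $Y_j=(G_j\cdot v)\,y_j(w^*)$, so we may take $V=C$. A union bound over $\mathcal V$ succeeds when $C_*$ is large.

For the second, $Y_j=(G_j\cdot v)[y_j(w)-y_j(w^*)]$. Here $|Y_j|\le2|G_j\cdot v|$, and $Y_j$ is nonzero with probability at most

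$$\tfrac12\,\mathbb E|G_j\cdot(w-w^*)|/\sqrt n\le\sqrt d.$$

Hölder's inequality with exponents $4$ and $4/3$ gives $\mathbb E[Y^2e^{|Y|}]\le Cd^{3/8}$. Also $t\le d^{5/8}$ for large $n$. We may thus take $V=Cd^{3/8}$, and (14) is at most $\exp(-cd^{7/8}n)$. There are at most $\exp(Cnd\log(1/d))$ pairs $(v,w)$, so the union bound succeeds when $d_*$ is small. ∎

### Results used for Proposition 1

From here on, $\beta>1$ is a single number, unrelated to the schedule. Let $\mu$ be the Parisi measure of the SK model at inverse temperature $\beta$, and put $\alpha(t)=\mu([0,t])$. Define $\Phi$ and $X$ by

$$\Phi_t+\tfrac{\beta^2}2(\Phi_{xx}+\alpha\Phi_x^2)=0,\qquad\Phi(1,x)=\log\cosh x,$$

$$dX_t=\beta^2\alpha(t)\Phi_x(t,X_t)\,dt+\beta\,dB_t,\qquad X_0=0,$$

where $B$ is a standard Brownian motion. We use four known results.

**(a)** The function $\Phi$ is even and smooth in $x$, with $|\Phi_x|\le1$, $0<\Phi_{xx}\le1$ and $|\Phi_{xxx}|\le4$. For $t$ in the support of $\mu$, $\mathbb E\,\Phi_x(t,X_t)^2=t$ [21].

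**(b)** The support of $\mu$ is an interval $[0,q]$ with $0<q<1$, and $\mu$ has no atom in $[0,q)$ [10, Theorem 1.1].

**(c)** The limit $F(\beta)$ of $N^{-1}\mathbb E\log\sum_me^{-\beta E(m)}$ satisfies $F'(\beta)=\frac\beta2(1-\int s^2\,d\mu)=\beta\int_0^1s\alpha(s)\,ds$ [18, 22].

**(d)** State evolution [8, 9]. Let $g_k:\mathbb R^k\to\mathbb R$ be Lipschitz. Let $(Z_k)_{k\ge1}$ be centered Gaussian with $\mathbb EZ_{j+1}Z_{k+1}=\mathbb Eg_jg_k$, where $g_k$ is evaluated at $(Z_1,\dots,Z_k)$. For a matrix $A$ from the Gaussian orthogonal ensemble with off-diagonal variance $1/N$, set

$$u^{k+1}=Ag_k(u^1,\dots,u^k)-\sum_{j=1}^k\mathbb E[\partial_jg_k]\,g_{j-1}(u^1,\dots,u^{j-1}).$$

For fixed $k$, the empirical law of $(u^1_i,\dots,u^k_i)$ converges in probability to the law of $(Z_1,\dots,Z_k)$, in the Wasserstein-2 metric. The same holds for an SK matrix, since deleting the diagonal changes $A$ by $o(1)$ in norm.

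### Proof of Proposition 1

*Continuous time.* Suppose $dY=(\beta^2\alpha\Phi_x+\Delta)\,dt+\beta\,dB$ with $\Delta$ bounded. Along $(t,Y_t)$, Itô's formula and the equation for $\Phi$ give

$$d\Phi_x=\Phi_{xx}\Delta\,dt+\beta\Phi_{xx}\,dB,\qquad d\Phi_{xx}=(\Phi_{xxx}\Delta-\beta^2\alpha\Phi_{xx}^2)\,dt+\beta\Phi_{xxx}\,dB. \tag{15}$$

First take $Y=X$, so that $\Delta=0$. By (a), (b) and the first identity, $\beta^2\mathbb E\Phi_{xx}^2=1$ on $[0,q]$. Since $\alpha=1$ on $[q,1]$, we have $\Phi_x(q,x)=\tanh x$. Hence

$$1-q=\mathbb E\,\Phi_{xx}(q,X_q)\le1/\beta.$$

The second identity now gives $\mathbb E\,\Phi_{xx}(t,X_t)=\int_t^1\alpha(s)\,ds$ for $t\le q$.

The function $F$ is convex, with $F(0)=\log2$ and $F(\beta)\ge\beta P_*$. Thus $F'(\beta)\ge P_*-(\log2)/\beta$, and (c) yields

$$\beta\int_0^q\!\!\int_t^1\alpha(s)\,ds\,dt=F'(\beta)-\tfrac\beta2(1-q)^2\ge P_*-\frac2\beta. \tag{16}$$

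*Discretization.* Take $\beta$ to be a large integer. Put $L=\beta^{10}$, $\delta=q/L$ and $t_k=k\delta$. Let $Y$ be the Euler scheme for $X$, whose drift on $[t_k,t_{k+1})$ is $\beta^2\alpha(t_k)\Phi_x(t_k,Y_{t_k})$. Then $|\Delta|\le2\beta^2$.

By (15), within one interval both $\Phi_x(t,Y_t)$ and $\Phi_{xx}(t,Y_t)$ change by at most $C\beta\sqrt\delta$ in root mean square. Since $\alpha$ has total variation at most one, it follows that

$$\mathbb E\int_0^q\Delta^2\,dt\le C\beta^6\delta.$$

By Girsanov's theorem, the relative entropy of the law of $Y$ with respect to that of $X$ on $[0,q]$ is at most $C\beta^4\delta$. By Pinsker's inequality, their total variation distance is at most $C\beta^{-3}$. Therefore $V_k=\beta\Phi_{xx}(t_k,Y_{t_k})\in(0,\beta]$ satisfies

$$\mathbb EV_k^2=1+O(\beta^{-1}),\qquad \mathbb EV_k=\beta\int_{t_k}^1\alpha(s)\,ds+O(\beta^{-2}). \tag{17}$$

Let $Z_k=(B_{t_k}-B_{t_{k-1}})/\sqrt\delta$, so that $V_{k-1}$ is a function of $Z_1,\dots,Z_{k-1}$. Let $[Z_k]$ denote $Z_k$ clipped to $[-\beta,\beta]$. Define

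$$g_0=1,\qquad g_k=\frac{V_{k-1}[Z_k]}{\big(\mathbb E\,V_{k-1}^2[Z_k]^2\big)^{1/2}},\qquad\zeta=\sqrt\delta\sum_{k=1}^Lg_k.$$

The $g_k$ are orthonormal. The differences $g_k-V_{k-1}Z_k$ are orthogonal, each with root mean square $O(\beta^{-1})$. By (15), $\sqrt\delta\sum_kV_{k-1}Z_k$ is within $C\beta^3\sqrt\delta$ of $\tanh Y_q$ in root mean square. So $\zeta$ is within $O(\beta^{-1})$ of $\tanh Y_q$. Moreover,

$$\mathbb E(1-|\tanh Y_q|)^2\le1-\mathbb E\tanh^2Y_q\le1-q+C\beta^{-3}.$$

We conclude that

$$\mathbb E(1-|\zeta|)^2\le C/\beta. \tag{18}$$

*Energy.* Apply (d) to the functions $g_k$. By orthonormality, the limiting Gaussians are independent and standard, as above. Since $[Z_k]$ is centered, $\mathbb E\,\partial_jg_k=0$ for $j<k$. Gaussian integration by parts gives

$$b_k:=\mathbb E\,\partial_kg_k=\mathbb EZ_kg_k=\mathbb EV_{k-1}+O(\beta^{-1}),\qquad|b_k|\le1.$$

Write $\boldsymbol g_k$ and $\boldsymbol\zeta$ for these functions evaluated on the iterates. Then $A\boldsymbol g_k=u^{k+1}+b_k\boldsymbol g_{k-1}$ for $k\ge1$. Also, $\mathbb Eg_jZ_{k+1}$ equals $b_j$ if $j=k+1$ and vanishes otherwise. Thus, in probability,

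$$\frac{\boldsymbol\zeta^{\mathsf T}A\boldsymbol\zeta}{2N}\to\frac\delta2\sum_{j,k=1}^L\mathbb E\big[g_j(Z_{k+1}+b_kg_{k-1})\big]=\delta\sum_{k=2}^Lb_k\ge P_*-\frac C\beta.$$

The last step uses (16) and (17), with a Riemann-sum error of $O(\beta\delta)$.

Let $z$ be $\boldsymbol\zeta$ clipped to $[-1,1]$. By (18), whp both $\|z-\boldsymbol\zeta\|$ and $\operatorname{dist}(z,\{\pm1\}^N)$ are at most $C\sqrt{N/\beta}$. Since $\|A\|\le3$, choosing $\beta=\lceil C/\varepsilon^2\rceil$ with $C$ large gives both inequalities of the proposition.

*Form (5).* We have $|g_k|\le2\beta^2$. Put $x^{k+1}=A\boldsymbol g_k/(2\beta^2)$. Then $u^1=2\beta^2x^1$ and $u^{k+1}=2\beta^2x^{k+1}-b_k\boldsymbol g_{k-1}$, which expresses the $u$'s as site-wise functions of the $x$'s. In these variables, take $f_k=g_k/(2\beta^2)$ for $k<L$, and let $f_L$ be $\zeta$ clipped to $[-1,1]$.

Each Euler step is $(1+\beta^2\delta)$-Lipschitz in $Y$, so each $g_k$ is $e^{C\beta^2}$-Lipschitz in the $u$'s. Substituting at most $L$ times gives $\log\Lambda\le C\beta^2L$. Hence $L\le C\varepsilon^{-20}$ and $\log\Lambda\le C\varepsilon^{-24}$. ∎
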